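\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\RG}{\mathbf{R}\Gamma}
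\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\sCM}{\underline{\operatorname{CM}}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Tor}{\mathcal{T}\!or}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}

\title{The McKay correspondence for Cohen--Macaulay modules\\ in relative dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artin and Verdier classified the Cohen--Macaulay modules over a Kleinian singularity in terms of the exceptional locus of its minimal resolution. We extend this form of the McKay correspondence to every Gorenstein threefold singularity which has a projective crepant resolution. We show that a truncation of the derived pullback is an equivalence from the stable category of Cohen--Macaulay modules to a category of complexes on the exceptional locus, defined by two vanishing conditions. The same holds in every dimension when the fibres of the resolution have dimension at most two. No group action or tilting bundle is needed, and the result applies to singularities which have no noncommutative crepant resolution.
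\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite subgroup $G\subset\SL_2(\CC)$, the McKay correspondence \cite{McK80,GSV83} matches the nontrivial irreducible representations of $G$ with the exceptional curves of the minimal resolution of $\CC^2/G$. Artin and Verdier \cite{AV85} stated it without the group: the exceptional curves correspond to the non-free indecomposable Cohen--Macaulay modules over the singularity. In this form the correspondence was extended to rational surface singularities by Esnault \cite{Esn85} and Wunram \cite{Wun88}, and to minimally elliptic ones by Kahn \cite{Kah89}.

In dimension three, Bridgeland--King--Reid \cite{BKR01} constructed a derived equivalence between $[\CC^3/G]$ and the $G$-Hilbert scheme for any finite $G\subset\SL_3(\CC)$. Cautis--Logvinenko \cite{CL09} conjectured that it attaches to each nontrivial irreducible representation a single sheaf on the exceptional locus. For abelian $G$ these sheaves were computed by Cautis--Craw--Logvinenko \cite{CCL17}, and the conjecture was recently proved for all $G$ by Craw--Lin--Yamagishi \cite{CLY26}.

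These results depend on a tilting bundle. So do the descriptions of stable categories of Cohen--Macaulay modules as cluster categories in \cite{TV16,KY18}, in the sense that they start from a noncommutative resolution. Van den Bergh \cite{VdB04} constructed a tilting bundle whenever the fibres of a crepant resolution have dimension at most one. For two-dimensional fibres, Toda--Uehara \cite{TU10} constructed one under an additional vanishing hypothesis. Some hypothesis is necessary: the singularity
\begin{equation}\label{eqn-dao}
x_0^4+x_1^3+x_2^3+x_3^3=0
\end{equation}
is crepantly resolved by one blowup, but Dao \cite{Dao10} showed that it has no noncommutative crepant resolution. For a recent construction of Cohen--Macaulay sheaves from symplectic resolutions, see \cite{Xu26}.

In this paper we classify all Cohen--Macaulay modules, together with the stable morphisms between them, in terms of the exceptional locus of any projective crepant resolution whose fibres have dimension at most two. This includes every projective crepant resolution of a threefold. The tilting bundle is replaced by a vanishing theorem for very negative line bundles which is uniform over all acyclic perverse sheaves (see Section~\ref{section-vanishing}).

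\subsection{Summary of results}
Let $R$ be the complete local ring at a closed point of a normal Gorenstein complex variety of dimension $n\geq2$. Let $f\colon Y\to\Spec R$ be a projective crepant resolution whose fibres have dimension at most two. By a \emph{CM module} we mean a finitely generated maximal Cohen--Macaulay $R$-module. We write $\sCM(R)$ for the category of CM modules modulo the maps which factor through free modules. By \cite{Buc21} this is the singularity category of $R$.

We call a complex $C$ on $Y$ \emph{acyclic} if $\RG(Y,C)=0$. Such a complex is supported on the exceptional locus of $f$. Let $\cF\subset\Coh Y$ consist of the sheaves with no nonzero global sections, and let $\cT$ consist of the iterated extensions of globally generated sheaves. Tilting at the torsion pair $(\cT,\cF)$ gives a t-structure, which we call \emph{perverse}. We denote its truncations by $\tau$ and its cohomology functors by $\pH^i$. The acyclic objects of its heart form an abelian category
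\[
\cN=\bigl\{\,S \;\big|\; \cH^{-1}(S)\in\cF,\ \ \cH^0(S)\in\cT,\ \ \cH^i(S)=0\text{ for }i\neq-1,0,\ \ \RG(Y,S)=0\,\bigr\}.
\]
Write $f^*$ for the derived pullback. The \emph{transform} of a CM module $M$ is
\[
\Psi(M)=\bigl(\tau^{\geq1-n}\,\tau^{\leq-1}f^*M\bigr)[-1].
\]
It is assembled from the sheaves $\Tor^R_i(M,\OO_Y)$ with $1\leq i\leq n$. For threefolds our main result is:

\begin{theorem}[McKay correspondence for Gorenstein threefolds]\label{theorem-threefolds}
Let $n=3$ and let $f$ be any projective crepant resolution. Then $\Psi$ is an equivalence from $\sCM(R)$ to the full subcategory of $D^b(\Coh Y)$ which consists of the acyclic complexes $N$ such that $\pH^i(N)=0$ for $i\neq-1,0$ and
\[
\Hom(S,N[1])=0=\Hom(N,S[2])\qquad\text{for all }S\in\cN.
\]
In particular, the non-free indecomposable CM modules are in bijection with the indecomposable complexes of this kind.
\end{theorem}

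If the singularity is isolated, the two vanishing conditions are Serre dual to each other. In higher dimensions the first of them has to be tested on a larger class of objects.

\begin{defn}\label{defn-AV}
Let $\cP$ be the class of bounded acyclic complexes $A$ such that $\Hom(A,S[i])=0$ for all $S\in\cN$ and all $i\notin[0,n]$. An \emph{AV-complex} is an acyclic complex $N\in D^b(\Coh Y)$ such that
\begin{enumerate}
\item $\pH^i(N)=0$ for $i\notin[2-n,0]$;
\item $\Hom(N,S[n-1])=0$ for all $S\in\cN$;
\item $\Hom(A,N[1])=0$ for all $A\in\cP$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{theorem-main}
In every dimension $n\geq2$, the functor $\Psi$ is an equivalence from $\sCM(R)$ to the category of AV-complexes. If $n\leq3$, or if $n=4$ and $f$ is small, then $\cP$ may be replaced by $\cN$ in Definition~\ref{defn-AV}.
\end{theorem}

Theorem~\ref{theorem-threefolds} is the case $n=3$. For $n=2$ the AV-complexes are the objects of $\cN$ which are both injective and projective, and we get back a bijection between non-free indecomposable modules and exceptional curves, cf.\ \S\ref{section-kleinian}.

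On a threefold $\Psi(M)$ has two perverse cohomology objects, and either of them, when nonzero, already determines an indecomposable $M$. Put $H(M)=\pH^0\Psi(M)\in\cN$, and let $\Omega$ denote the syzygy functor.

\begin{theorem}\label{theorem-one-object}
Let $n=3$. The functor $H\colon\sCM(R)\to\cN$ is full. If $M$ is indecomposable and $H(M)\neq0$, then $H(M)$ is indecomposable and determines $M$ among the indecomposable CM modules. Suppose moreover that the singularity is isolated. Then there are exact sequences
\[
0\to\Hom\bigl(H(\Omega M'),H(\Omega^{-1}M)\bigr)^*\to\sHom_R(M,M')\to\Hom\bigl(H(M),H(M')\bigr)\to0,
\]
and for each non-free indecomposable $M$ exactly one of the following holds:
\[
\begin{array}{|c|c|}
\hline
\pH^{-1}\Psi(M)&\pH^{0}\Psi(M)\\
\hline
0&\text{an indecomposable injective of }\cN\\
\hline
\text{an indecomposable projective of }\cN&0\\
\hline
\text{nonzero and indecomposable}&\text{nonzero and indecomposable}\\
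\hline
\end{array}
\]
Each indecomposable injective of $\cN$ occurs exactly once in the first row, and each indecomposable projective occurs exactly once in the second.
\end{theorem}

For a quotient singularity, Theorem~\ref{theorem-main} attaches an indecomposable complex to each nontrivial irreducible representation, by the same formula on every resolution. The morphisms between these complexes recover the McKay quiver with the trivial vertex deleted, see Corollary~\ref{cor-quotient}.

Two comments are in order. The first concerns the origin of the methods. Tilting $\Coh Y$ so as to control $\mathbf{R}f_*$ goes back to \cite{Bri02,VdB04}. Perverse truncations of the derived pullback on threefolds were used by Shen--Sun \cite{SS26} to prove the Bondal--Orlov localization conjecture, which describes $D^b(R)$ as the quotient of $D^b(\Coh Y)$ by the acyclic complexes. Theorem~\ref{theorem-main} instead finds the singularity category inside the acyclic complexes. Our proof of full faithfulness is modelled on Amiot's fundamental domain for cluster categories \cite{Ami09}. The description of the image is the step which, in the algebraic setting, would use projective objects, and we do not assume that $\cN$ has any.

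The second concerns scope. We describe $\sCM(R)$ as a category and do not list its objects. The bound on the dimension of the fibres is used throughout. We do not prove the derived McKay correspondence in dimension four or more.

\section{Preliminaries}

\subsection{Crepant resolutions and duality}
We keep the notation of the introduction, and write $F\subset Y$ for the closed fibre. The properties of $f$ which we use are that it is projective and birational, that $Y$ is regular, and that
\[
\RG(Y,\OO_Y)=R,\qquad f^!R\simeq\OO_Y,\qquad H^i(Y,E)=0\ \text{ for all }E\in\Coh Y\text{ and }i\geq3.
\]
In particular, $H^2(Y,-)$ is right exact.

All complexes on $Y$ have coherent cohomology sheaves $\cH^i$, but they may be unbounded. We write $D(Y)$ for the bounded derived category, all of whose objects are perfect. We abbreviate $\RG(Y,-)$ to $\RG$ and $\Hom(E,E'[i])$ to $\Hom^i(E,E')$.

For $M\in D^b(R)$, the complex $f^*M$ is bounded above and $f^!M$ is bounded below. The adjunction maps $M\to\RG f^*M$ and $\RG f^!M\to M$ are isomorphisms. If $M$ is perfect, then $f^!M\simeq f^*M$. For $E\in D(Y)$, the projection formula and Grothendieck duality \cite{Har66} give
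\begin{equation}\label{eqn-projection}
\RHom(E,f^*M)\simeq\RHom_R(\RG E,R)\otimes^{\mathbf L}_RM.
\end{equation}
Together with adjunction, this shows that
\begin{equation}\label{eqn-orthogonal}
\RHom(f^*M,C)=0,\qquad\RHom(C',f^*M)=0=\RHom(C',f^!M)
\end{equation}
for every acyclic $C$ and every bounded acyclic $C'$. Finally, if one of $E,E'\in D(Y)$ is supported on $F$, then we have Serre duality
\begin{equation}\label{eqn-serre}
\Hom^i(E,E')\simeq\Hom^{n-i}(E',E)^*.
\end{equation}

We sometimes impose the following condition:
\begin{itemize}
\item[$(*)$] $f$ is an isomorphism outside a closed subset of $\Spec R$ of dimension at most one, and every fibre other than $F$ has dimension at most one.
\end{itemize}
It holds if $n\leq3$, and if $n=4$ and $f$ is small, since then the exceptional locus has dimension at most two.

\subsection{Cohen--Macaulay modules}\label{section-CM}
We use the following standard facts, cf.\ \cite{Buc21,LW12}. Every sufficiently high syzygy of a finitely generated module is CM. If $M$ is CM, then $\RHom_R(M,R)$ is the module $M^\vee$, and $M$ is a syzygy of a CM module. The functor $\Omega$ is an autoequivalence of $\sCM(R)$. Since $R$ is complete, every CM module is a finite direct sum of modules with local endomorphism rings.

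\subsection{The perverse t-structure}
Given $E\in\Coh Y$, set $E_0=0$ and let $E_{j+1}/E_j$ be the subsheaf of $E/E_j$ generated by its global sections. The chain $(E_j)$ stabilises at a subsheaf which lies in $\cT$ and whose quotient lies in $\cF$. Clearly $\Hom(\cT,\cF)=0$, so $(\cT,\cF)$ is a torsion pair. By \cite{HRS96} it defines a t-structure
\begin{align*}
\cD^{\leq0}&=\{E\mid\cH^i(E)=0\text{ for }i>0,\ \cH^0(E)\in\cT\},\\
\cD^{\geq0}&=\{E\mid\cH^i(E)=0\text{ for }i<-1,\ \cH^{-1}(E)\in\cF\}.
\end{align*}
Denote its heart by $\cA$. We have $\OO_Y\in\cA$. A complex with $\cH^i=0$ for all $i\geq k$ lies in $\cD^{\leq k}$. The object $\pH^i(E)$ has the $\cT$-part of $\cH^i(E)$ in degree $0$ and the $\cF$-part of $\cH^{i-1}(E)$ in degree $-1$.

\begin{lemma}\label{lemma-amplitude}
If $A\in\cA$, then $H^i(Y,A)=0$ for $i\neq0,1$ and $H^1(Y,A)$ is a torsion $R$-module. For any complex $E$ there are exact sequences
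\begin{equation}\label{eqn-two-rows}
0\to H^1\bigl(Y,\pH^{i-1}(E)\bigr)\to H^i(Y,E)\to H^0\bigl(Y,\pH^i(E)\bigr)\to0.
\end{equation}
In particular, $E$ is acyclic if and only if $\pH^i(E)\in\cN$ for all $i$.
\end{lemma}
\begin{proof}
The module $H^i(Y,A)$ is an extension of a submodule of $H^i(Y,\cH^0(A))$ by a quotient of $H^{i+1}(Y,\cH^{-1}(A))$. We have $H^0(Y,\cF)=0$ by definition. We have $H^2(Y,\cT)=0$ because $H^2$ is right exact and $H^2(Y,\OO_Y)=0$. The higher cohomology of any coherent sheaf is torsion because $f$ is birational. This proves the first assertion. The spectral sequence $H^p(Y,\pH^q(E))\Rightarrow H^{p+q}(Y,E)$ converges since $\RG$ has finite cohomological dimension. It is concentrated in $p=0,1$, which gives \eqref{eqn-two-rows}.
\end{proof}

Thus perverse truncations of acyclic complexes are acyclic, and $\cN$ is the heart of a t-structure on acyclic complexes. We shall use two consequences repeatedly:
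\begin{itemize}
\item If $C$ is acyclic and its highest nonzero perverse cohomology is $S=\pH^k(C)$, then $S\in\cN$ and $\Hom^{-k}(C,S)\neq0$.
\item If $C$ is acyclic and its lowest nonzero perverse cohomology is $S=\pH^k(C)$, then $S\in\cN$ and $\Hom^{k}(S,C)\neq0$.
\end{itemize}
For example, the first shows that $\cP\subset\cD^{\leq0}$.

\section{Two vanishing results}\label{section-vanishing}

The first result allows us to apply Serre duality when the singularity is not isolated.

\begin{lemma}\label{lemma-nakayama}
Let $\cB$ be either $\cA$ or $\cN$. Let $E\in D(Y)$ and $d\in\mathbb Z$.
\begin{enumerate}
\item If $\Hom^{i}(B,E)=0$ for all $i<n-d$ and all $B\in\cB$ supported on $F$, then $\Hom^i(E,B)=0$ for all $i>d$ and all $B\in\cB$.
\item Suppose that $\Hom^i(E,B)=0$ for all $i>d$ and all $B\in\cB$. If $C\in\cD^{\leq k}$ has all its perverse cohomology in $\cB$, then $\Hom^i(E,C)=0$ for $i>d+k$.
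\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $B\in\cB$ and let $j$ be maximal with $\Hom^j(E,B)\neq0$. Let $K$ be the Koszul complex on a system of parameters $x_1,\dots,x_n$ of $R$, placed in degrees $[-n,0]$. Then
\[
\Hom^j(E,B\otimes_RK)=\Hom^j(E,B)\otimes_RR/(x_1,\dots,x_n),
\]
which is nonzero by Nakayama's lemma. By \eqref{eqn-serre} we get $\Hom^{n-j}(B\otimes_RK,E)\neq0$. The complex $B\otimes_RK$ lies in $\cD^{\leq0}$. Its perverse cohomology objects $B_i=\pH^{-i}(B\otimes_RK)$ lie in $\cB$ and are supported on $F$. So $\Hom^{n-j-i}(B_i,E)\neq0$ for some $i\geq0$. By hypothesis $n-j-i\geq n-d$, hence $j\leq d$.

(2) For bounded $C$ this follows by induction on the number of nonzero $\pH^j(C)$. In general, $E$ is perfect and $\RG$ has finite cohomological dimension, so $\Hom^i(E,\tau^{\leq m}C)=0$ for $m\ll0$.
\end{proof}

\begin{corollary}\label{cor-global-dimension}
If $A\in\cA$ and $C\in\cD^{\leq k}$, then $\Hom^i(A,C)=0$ for $i>n+k$. In particular, $\cN\subset\cP$.
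\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma-nakayama} with $\cB=\cA$, $E=A$ and $d=n$.
\end{proof}

For a fixed $S\in\cN$, Serre vanishing kills the positive-degree cohomology of $S\otimes\cL^k$ when $\cL$ is ample and $k\gg0$. The second result shows that one bound on $k$ works for all $S$ at once. It is here that we need $\cT$ to be the smallest torsion class containing $\OO_Y$.

\begin{proposition}[Uniform vanishing]\label{prps-uniform}
Let $\cV$ be a globally generated vector bundle on $Y$ with $H^1(Y,\cV)=0$, and let $S\in\cN$.
\begin{enumerate}
\item We have $\Hom^i(\cV^\vee,S)=0$ for $i>0$.
\item If $S$ is supported on $F$, or if $(*)$ holds, then $\Hom^i(S,\cV^\vee)=0$ for $i<n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose an exact sequence $0\to\cK\to\OO_Y^{\oplus a}\to\cV\to0$. Then $\cK$ is a vector bundle with $H^2(Y,\cK)=0$. Since $H^2$ is right exact, $H^2(Y,E\otimes\cK)=0$ for every globally generated $E$, and so for every $E\in\cT$. Taking $E=\cH^0(S)$, we find that $H^i(Y,S\otimes\cK)=0$ for $i\geq2$. As $S$ is acyclic,
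\begin{equation}\label{eqn-kernel-shift}
\RG(S\otimes\cV)\simeq\RG(S\otimes\cK)[1],
\end{equation}
and (1) follows.

(2) If $S$ is supported on $F$, this is Serre dual to (1). Assume $(*)$. Then $H^2$ of any coherent sheaf has finite length.

We claim that $E=\cH^0(S)$ is supported on $F$. Since $S$ is acyclic, $H^0(Y,E)\simeq H^2(Y,\cH^{-1}(S))$ has finite length. Let $(E_j)$ be a filtration of $E$ with globally generated quotients, and suppose that $E_j$ is supported on $F$. Then $H^0(Y,E_{j+1})$ and $H^1(Y,E_j)$ have finite length, and hence so does $H^0(Y,E_{j+1}/E_j)$. These sections generate $E_{j+1}/E_j$, so $E_{j+1}$ is supported on $F$. The claim follows by induction.

Let $B=\RG(S\otimes\cV)$. By (1), it has cohomology only in degrees $-1$ and $0$. By \eqref{eqn-kernel-shift}, the module $H^0(B)$ is built from $H^2(Y,\cH^{-1}(S)\otimes\cK)$ and $H^1(Y,E\otimes\cK)$, so it has finite length. The support of $H^{-1}(B)$ has dimension at most one, because $S$ vanishes wherever $f$ is an isomorphism. Hence $\Ext^j_R(H^0(B),R)=0$ for $j<n$ and $\Ext^j_R(H^{-1}(B),R)=0$ for $j<n-1$. Therefore
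\[
\RHom(S,\cV^\vee)\simeq\RHom(S\otimes\cV,\OO_Y)\simeq\RHom_R(B,R)
\]
has no cohomology in degrees below $n$.
\end{proof}

\section{The transform of a Cohen--Macaulay module}

In this section we show that $\Psi$ is fully faithful and takes values in AV-complexes.

Let $M$ be a CM module. The sheaf $\cH^0(f^*M)$ is globally generated, so $f^*M\in\cD^{\leq0}$. Set
\[
T(M)=\pH^0(f^*M),\qquad Q(M)=(\tau^{\leq-1}f^*M)[-1]\in\cD^{\leq0}.
\]
Then $\Psi(M)=\tau^{\geq2-n}Q(M)$, and there are exact triangles, functorial in $M$:
\begin{gather}
Q(M)[1]\longrightarrow f^*M\longrightarrow T(M)\longrightarrow Q(M)[2],\label{eqn-triangle-T}\\
\tau^{\leq1-n}Q(M)\longrightarrow Q(M)\longrightarrow\Psi(M)\longrightarrow(\tau^{\leq1-n}Q(M))[1].\label{eqn-triangle-Psi}
\end{gather}
We have $T(R)=\OO_Y$ and $Q(R)=0$. Thus $Q$ and $\Psi$ are defined on $\sCM(R)$.

\begin{lemma}\label{lemma-Q}
\begin{enumerate}
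\item The complex $Q(M)$ is acyclic, and $\RG T(M)\simeq M$.
\item For acyclic $C$ we have $\Hom^i(Q(M),C)\simeq\Hom^{i+2}(T(M),C)$. If also $C\in\cD^{\leq k}$, this vanishes for $i>n-2+k$.
\item We have $Q(\Omega M)[1]\simeq\tau^{\leq-1}Q(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply \eqref{eqn-two-rows} to $f^*M$, for which $\RG f^*M=M$. It shows that $\pH^i(f^*M)$ is acyclic for $i\leq-2$. It also shows that $\pH^{-1}(f^*M)$ has no $H^0$, and that its $H^1$ is a submodule of $M$. This submodule is torsion by Lemma~\ref{lemma-amplitude}, so it is zero. Thus $Q(M)$ is acyclic, and \eqref{eqn-triangle-T} gives $\RG T(M)\simeq M$.

(2) This follows from \eqref{eqn-triangle-T}, \eqref{eqn-orthogonal} and Corollary~\ref{cor-global-dimension}.

(3) There is a triangle $f^*M[-1]\to f^*\Omega M\to\OO_Y^{\oplus a}$. Since $\OO_Y\in\cA$, the first map becomes an isomorphism after applying $\tau^{\leq-1}$.
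\end{proof}

\begin{proposition}\label{prps-fully-faithful}
The functor $\Psi\colon\sCM(R)\to D(Y)$ is fully faithful.
\end{proposition}
\begin{proof}
Let $M$ and $M'$ be CM modules. Write $T,Q$ and $T',Q'$ for the associated complexes.

Since $\Psi(M')\in\cD^{\geq2-n}$, we have $\Hom(\Psi(M),\Psi(M'))=\Hom(Q,\Psi(M'))$. By Lemma~\ref{lemma-Q}(2), $\Hom^i(Q,\tau^{\leq1-n}Q')=0$ for $i\geq0$. So \eqref{eqn-triangle-Psi} shows that truncation gives an isomorphism
\[
\Hom(Q,Q')\xrightarrow{\ \sim\ }\Hom(\Psi(M),\Psi(M')).
\]
It remains to show that the functor $Q$ is fully faithful on $\sCM(R)$.

Apply $\Hom(T,-)$ to the triangle \eqref{eqn-triangle-T} for $M'$. We get an exact sequence
\[
\Hom(T,f^*M')\xrightarrow{\ \alpha\ }\Hom(T,T')\xrightarrow{\ \beta\ }\Hom^2(T,Q')\longrightarrow\Hom^1(T,f^*M').
\]
Since $T=\tau^{\geq0}f^*M$ and $\RG T'=M'$, we have
\[
\Hom(T,T')=\Hom(f^*M,T')=\Hom_R(M,M').
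\]
By Lemma~\ref{lemma-Q}(2), $\Hom^2(T,Q')=\Hom(Q,Q')$. As \eqref{eqn-triangle-T} is functorial, $\beta$ is the map $\varphi\mapsto Q(\varphi)$.

By \eqref{eqn-projection} we have $\RHom(T,f^*M')\simeq M^\vee\otimes^{\mathbf L}_RM'$. This has no cohomology in degree $1$, so $\beta$ is surjective. Choose a surjection $R^{\oplus a}\to M'$. Then $M^\vee\otimes R^{\oplus a}\to M^\vee\otimes M'$ is surjective, so every map $T\to f^*M'$ factors through $\OO_Y^{\oplus a}=T(R^{\oplus a})$. Hence the image of $\alpha$ consists of the maps $M\to M'$ which factor through $R^{\oplus a}\to M'$. These are exactly the maps which vanish in $\sCM(R)$.
\end{proof}

\begin{proposition}\label{prps-image-is-AV}
For every CM module $M$, the transform $\Psi(M)$ is an AV-complex.
\end{proposition}
\begin{proof}
Write $Q=Q(M)$. By Lemmas~\ref{lemma-Q}(1) and~\ref{lemma-amplitude}, the complex $\Psi(M)$ is acyclic. It satisfies condition (1) of Definition~\ref{defn-AV} by construction.

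For $S\in\cN$, the triangle \eqref{eqn-triangle-Psi} gives an exact sequence
\[
\Hom^{n-2}(\tau^{\leq1-n}Q,S)\to\Hom^{n-1}(\Psi(M),S)\to\Hom^{n-1}(Q,S).
\]
The left term vanishes for reasons of degree, and the right term vanishes by Lemma~\ref{lemma-Q}(2). This proves condition (2).

For $A\in\cP$, the same triangle gives an exact sequence
\[
\Hom^1(A,Q)\to\Hom^1(A,\Psi(M))\to\Hom^2(A,\tau^{\leq1-n}Q).
\]
By \eqref{eqn-triangle-T} and \eqref{eqn-orthogonal} the left term is $\Hom^{-1}(A,T(M))$, which vanishes since $A\in\cD^{\leq0}$. The right term vanishes by Lemma~\ref{lemma-nakayama}(2) with $\cB=\cN$, $d=n$ and $k=1-n$. This proves condition (3).
\end{proof}

\section{Every AV-complex is a transform}

An AV-complex $N$ has no cohomology, so we cannot recover a module from it by pushing forward. Instead, we cut a locally free resolution of $N$ after $n$ terms and correct the result by an acyclic complex. Condition (3) of Definition~\ref{defn-AV} ensures that the corrected complex still maps to $N$. Its pushforward gives a CM module $M$, and condition (2) then shows that $N$ is a direct summand of $\Psi(M)$.

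\subsection{Recognising the complexes $T(M)$}

\begin{lemma}\label{lemma-recognition}
Let $E\in D(Y)$. Suppose that for all $S\in\cN$ we have
\begin{equation}\label{eqn-recognition}
\Hom^i(E,S)=0\ \text{ for }i<0,\qquad\Hom^i(S,E)=0\ \text{ for }i\leq1.
\end{equation}
Then there is a CM module $M$ such that the functors $\Hom(E,-)$ and $\Hom(Q(M),-)$ are isomorphic on bounded acyclic complexes.
\end{lemma}
\begin{proof}
Let $B$ be a perfect complex of $R$-modules. By \eqref{eqn-orthogonal}, neither the hypothesis nor the conclusion changes if we replace $E$ by the cone of a map $f^*B\to E$, or by the fibre of a map $E\to f^!B\simeq f^*B$. We first use these operations to arrange that $\RG E\simeq M[-2]$ for a CM module $M$.

Cutting a free resolution of $\RG E$ far to the left gives a triangle $B\to\RG E\to M_1[j]$ with $B$ perfect, $M_1$ a CM module and $j\geq0$. Replacing $E$ by the cone of the adjoint map $f^*B\to E$, we may assume that $\RG E\simeq M_1[j]$. Write $M_1$ as a $(j+2)$-nd syzygy of a CM module $M$. This gives a triangle $M[-2]\to M_1[j]\to B'$ with $B'$ perfect. Replacing $E$ by the fibre of the adjoint map $E\to f^!B'$, we may assume that $\RG E\simeq M[-2]$.

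Set $T=E[2]$. The cone $C$ of the counit $f^*M\to T$ is acyclic and bounded above. For $S\in\cN$ and $i<2$ we have $\Hom^i(C,S)=\Hom^i(T,S)=0$. Hence $C\in\cD^{\leq-2}$, and the counit induces an isomorphism $T(M)\simeq\tau^{\geq0}T$. By Lemma~\ref{lemma-Q}(1), the map $T\to\tau^{\geq0}T$ is then an isomorphism on $\RG$. So $\tau^{\leq-1}T$ is bounded and acyclic. If it were nonzero, its lowest perverse cohomology would give $S\in\cN$ and $k\leq-1$ with $\Hom^k(S,T)\neq0$. This contradicts \eqref{eqn-recognition}. Thus $T\simeq T(M)$, and we conclude by Lemma~\ref{lemma-Q}(2).
\end{proof}

\subsection{Construction of the module}

\begin{proposition}\label{prps-dense}
Let $N$ be an AV-complex. Then $N\simeq\Psi(M)$ for some CM module $M$. If $(*)$ holds, it is enough to assume condition $(3)$ of Definition~\ref{defn-AV} for $A\in\cN$.
\end{proposition}
\begin{proof}
\textsc{Step 1}: \emph{Cutting a resolution.}
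Let $\cL$ be an ample line bundle on $Y$. Choose $k_0$ such that $\cL^k$ is globally generated and $H^1(Y,\cL^k)=0$ for all $k\geq k_0$. Since $\cH^i(N)=0$ for $i>0$, we can represent $N$ by a complex $\cdots\to\cE^{-1}\to\cE^0$ whose terms are finite sums of line bundles $\cL^{-k}$ with $k\geq k_0$. Let
\[
P=\bigl[\cE^{1-n}\to\cdots\to\cE^0\bigr],
\]
and let $p\colon P\to N$ be the natural map. The cone of $p$ has terms only in degrees $\leq-n$, so it lies in $\cD^{\leq1-n}$. Therefore $P\in\cD^{\leq0}$, and
\begin{equation}\label{eqn-injective}
p^*\colon\Hom(N,C)\to\Hom(P,C)\ \text{ is injective for all }C\in\cD^{\geq2-n}.
\end{equation}
Applying Proposition~\ref{prps-uniform}(2) to the terms of $P$ gives
\begin{equation}\label{eqn-P-vanishing}
\Hom^i(S,P)=0\ \text{ for }i\leq0
\end{equation}
for all $S\in\cN$ supported on $F$. If $(*)$ holds, it gives \eqref{eqn-P-vanishing} for all $S\in\cN$.

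\smallskip
\textsc{Step 2}: \emph{The correction.}
Let $W$ be the fibre of the unit $P\to f^!\RG P$. It is acyclic and bounded below. By \eqref{eqn-orthogonal}, $\Hom^i(S,W)\simeq\Hom^i(S,P)$ for all $S\in\cN$ and all $i$. Set $A=(\tau^{\leq1}W)[1]$. This is a bounded acyclic complex in $\cD^{\leq0}$. The composite $A[-1]\to W\to P$ induces maps
\[
\Hom^i(S,A[-1])\longrightarrow\Hom^i(S,P),\qquad S\in\cN,
\]
which are bijective for $i\leq1$ and injective for $i=2$. Let $E$ be the cone of $A[-1]\to P$. Then $\Hom^i(S,E)=0$ for $i\leq1$. Also $E\in\cD^{\leq0}$, since it is an extension of $A$ by $P$. So $E$ satisfies \eqref{eqn-recognition}.

By \eqref{eqn-P-vanishing}, $\Hom^i(S,A)=0$ for all $i<0$ and all $S\in\cN$ supported on $F$. Lemma~\ref{lemma-nakayama}(1) with $d=n$ now shows that $A\in\cP$. If $(*)$ holds, the same vanishing holds for all $S\in\cN$. The lowest perverse cohomology of $A$ then lies in degree $\geq0$, so $A\in\cN$.

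In either case $\Hom(A[-1],N)=0$ by hypothesis. Hence $p$ factors through a map $u\colon E\to N$.

\smallskip
\textsc{Step 3}: \emph{Splitting.}
Let $M'$ be the CM module which Lemma~\ref{lemma-recognition} attaches to $E$. For bounded acyclic $C\in\cD^{\geq2-n}$ we have natural isomorphisms
\[
\Hom(E,C)\simeq\Hom(Q(M'),C)\simeq\Hom(\Psi(M'),C).
\]
Let $v\colon\Psi(M')\to N$ correspond to $u$, and let $\varphi\colon N\to C$ be a map to such a $C$. By naturality, $\varphi v=0$ implies $\varphi u=0$. This implies $\varphi p=0$, and so $\varphi=0$ by \eqref{eqn-injective}.

Complete $v$ to a triangle
\[
\Psi(M')\xrightarrow{\ v\ }N\xrightarrow{\ \delta\ }Z\longrightarrow\Psi(M')[1].
\]
The complex $Z$ is acyclic, with perverse cohomology in degrees $[1-n,0]$. Since $\delta v=0$, the previous paragraph shows that the composite $N\to Z\to\tau^{\geq2-n}Z$ is zero. Therefore $\delta$ factors through $\pH^{1-n}(Z)[n-1]$. As $\pH^{1-n}(Z)\in\cN$, condition (2) of Definition~\ref{defn-AV} gives $\delta=0$. Thus $N$ is a direct summand of $\Psi(M')$.

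Write $M'=\bigoplus M_i$ with each $M_i$ indecomposable. By Proposition~\ref{prps-fully-faithful}, each nonzero $\Psi(M_i)$ has a local endomorphism ring. By the Krull--Schmidt theorem, $N$ is isomorphic to the sum of some of the $\Psi(M_i)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem-threefolds} and~\ref{theorem-main}]
Propositions~\ref{prps-fully-faithful}, \ref{prps-image-is-AV} and~\ref{prps-dense} show that $\Psi$ is an equivalence onto the AV-complexes. Suppose that $(*)$ holds. Since $\cN\subset\cP$, every AV-complex satisfies Definition~\ref{defn-AV} with $\cN$ in place of $\cP$. Conversely, a complex which satisfies this weaker definition is a transform by Proposition~\ref{prps-dense}, and so is an AV-complex.
\end{proof}

\section{Threefolds and quotient singularities}

\subsection{The functor $H$}
Let $n=3$. The object $H(M)=\pH^{-1}(f^*M)$ has two cohomology sheaves: the $\cT$-part of $\Tor^R_1(M,\OO_Y)$ in degree $0$, and the $\cF$-part of $\Tor_2^R(M,\OO_Y)$ in degree $-1$. By Lemma~\ref{lemma-Q}(3) we have $\pH^{-1}\Psi(M)\simeq H(\Omega M)$, so there is a triangle
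\begin{equation}\label{eqn-two-pieces}
H(\Omega M)[1]\longrightarrow\Psi(M)\longrightarrow H(M)\longrightarrow H(\Omega M)[2].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem-one-object}]
Apply $\Hom(\Psi(M),-)$ to the triangle \eqref{eqn-two-pieces} for $M'$. Both $\Hom^{-1}(\Psi(M),-)$ and $\Hom^2(\Psi(M),-)$ vanish on $\cN$. Using Theorem~\ref{theorem-threefolds}, we get an exact sequence
\begin{equation}\label{eqn-ses}
0\to\Hom^1\bigl(\Psi(M),H(\Omega M')\bigr)\to\sHom_R(M,M')\to\Hom\bigl(H(M),H(M')\bigr)\to0.
\end{equation}
In particular, $H$ is full.

Let $M$ be indecomposable with $H(M)\neq0$. Then $\End H(M)$ is a nonzero quotient of the local ring $\End_RM$, so $H(M)$ is indecomposable. Suppose that $H(M)\simeq H(M')$ with $M'$ indecomposable. Lift this isomorphism and its inverse to maps $\varphi\colon M\to M'$ and $\psi\colon M'\to M$. The element $\psi\varphi$ of the local ring $\End_RM$ maps to $1$ in a nonzero quotient, so it is a unit. Hence $M$ is a summand of $M'$, and $M\simeq M'$.

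Now assume that the singularity is isolated. Then $f$ is an isomorphism away from $F$, so every acyclic complex is supported on $F$ and \eqref{eqn-serre} applies. Let $S\in\cN$ and $M_1=\Omega^{-1}M$. By Lemma~\ref{lemma-Q}(3) there is a triangle $Q(M)[1]\to Q(M_1)\to H(M_1)$, and by Lemma~\ref{lemma-Q}(2) we have $\Hom^i(Q(M_1),S)=0$ for $i\geq2$. Therefore
\[
\Hom^1(\Psi(M),S)\simeq\Hom^1(Q(M),S)\simeq\Hom^3(H(M_1),S)\simeq\Hom(S,H(M_1))^*.
\]
Substituting this into \eqref{eqn-ses} gives the required exact sequence.

By \eqref{eqn-serre}, the two vanishing conditions of Theorem~\ref{theorem-threefolds} are equivalent. Let $B\in\cN$. Then $B$ is an AV-complex if and only if $\Hom^1(\cN,B)=0$, that is, if and only if $B$ is injective in $\cN$. Similarly, $B[1]$ is an AV-complex if and only if $B$ is projective in $\cN$. By Theorem~\ref{theorem-threefolds}, this gives the first two rows of the table and the last assertion. In the remaining case $H(M)$ and $H(\Omega M)$ are both nonzero. They are indecomposable because $M$ and $\Omega M$ are.
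\end{proof}

\subsection{Quotient singularities}
Let $G\subset\SL_n(\CC)$ be finite, let $\widehat S=\CC[[x_1,\dots,x_n]]$ and let $R=\widehat S^G$. Write $\Lambda=\widehat S\rtimes G$, and let $e\in\CC[G]$ be the idempotent of the trivial representation. For an irreducible representation $\rho$ set $M_\rho=(\widehat S\otimes\rho)^G$.

\begin{corollary}\label{cor-quotient}
Let $Y$ be any projective crepant resolution of $\Spec R$ with fibres of dimension at most two. As $\rho$ runs over the nontrivial irreducible representations, the AV-complexes $\Psi(M_\rho)$ are indecomposable and pairwise non-isomorphic, and
\[
\End\Bigl(\bigoplus_\rho\Psi(M_\rho)^{\oplus\dim\rho}\Bigr)\simeq\Lambda/\Lambda e\Lambda.
\]
\end{corollary}
\begin{proof}
We have $\widehat S\simeq\bigoplus M_\rho^{\oplus\dim\rho}$, where the sum is over all irreducible $\rho$. Auslander's theorem \cite[Chapter~5]{LW12} states that $\End_R\widehat S\simeq\Lambda$. It follows that the $M_\rho$ are indecomposable and pairwise non-isomorphic. The idempotent $e$ is the projection onto the summand $R$, so the endomorphisms which factor through a free module form the ideal $\Lambda e\Lambda$. Now apply Theorem~\ref{theorem-main}.
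\end{proof}

The quiver of $\Lambda/\Lambda e\Lambda$ is the McKay quiver with the trivial vertex deleted. The complexes $\Psi(M_\rho)$ should not be confused with the sheaves of derived Reid's recipe \cite{CCL17}. The former come from the projective $\Lambda$-modules and the latter from the simple ones.

\section{Worked examples}

\subsection{Kleinian singularities}\label{section-kleinian}
Let $n=2$. The fibres of $f$ have dimension at most one, so a complex is acyclic if and only if its cohomology sheaves are. Acyclic sheaves lie in $\cF$. Hence $\cN$ consists of the acyclic sheaves placed in degree $-1$, and
\[
\Psi(M)=\Tor_2^R(M,\OO_Y)[1].
\]
The AV-complexes are the objects of $\cN$ which are both projective and injective. By \cite{KV00}, $\cN$ is equivalent to the category of finite-dimensional modules over the preprojective algebra of the Dynkin diagram, and its simple objects are the $\OO_C(-1)[1]$ for the exceptional curves $C$. This algebra is self-injective. So taking the socle of $\Psi(M)$ gives a bijection between the non-free indecomposable CM modules and the exceptional curves.

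\subsection{The conifold}
Let $R=\CC[[x,y,z,w]]/(xy-zw)$ and let $C$ be the exceptional curve of a small resolution. Every object of $\cN$ is a sum of copies of $S=\OO_C(-1)[1]$, and $\Hom^i(S,S)=0$ for $i\neq0,3$. An acyclic complex with perverse cohomology in degrees $-1$ and $0$ is therefore of the form $S^{\oplus a}\oplus S[1]^{\oplus b}$, and every such complex satisfies the conditions of Theorem~\ref{theorem-threefolds}. We recover the fact that $R$ has exactly two non-free indecomposable CM modules. They occupy the first two rows of the table in Theorem~\ref{theorem-one-object}.

\subsection{The group $G=\frac13(1,1,1)$}
Here $Y$ is the base change to $\Spec R$ of the total space of $\OO_{\PP^2}(-3)$. Let $\pi\colon Y\to\PP^2$ be the projection and let $\iota\colon\PP^2\to Y$ be the zero section. We compute the transform of the rank one CM module $M=H^0(Y,\pi^*\OO(1))$.

Define vector bundles on $\PP^2$ by $W_{-1}=\OO(1)$ and
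\[
B_j=\ker\bigl(H^0(W_{j-1})\otimes\OO\to W_{j-1}\bigr),\qquad W_j=B_j(3)\qquad(j\geq0).
\]
If $W_{j-1}$ is $0$-regular in the sense of Castelnuovo--Mumford, then it is globally generated and $B_j$ is acyclic and $1$-regular. By induction this holds for all $j$. On $Y$ we have exact sequences
\[
0\to\pi^*B_j\to H^0(W_{j-1})\otimes\OO_Y\to\pi^*W_{j-1}\to0,\qquad0\to\pi^*W_j\to\pi^*B_j\to\iota_*B_j\to0.
\]
The second shows that $\RG\pi^*B_j\simeq\RG\pi^*W_j$, which is concentrated in degree $0$. Taking global sections of the first therefore produces a free resolution of $M$ whose $j$-th term is $H^0(W_{j-1})\otimes R$. In the pullback of this resolution to $Y$, the cycles in position $j\geq1$ are $\pi^*B_j$ and the boundaries are $\pi^*W_j$. Hence $\Tor_j^R(M,\OO_Y)\simeq\iota_*B_j$ for $j\geq1$. These sheaves are acyclic and so lie in $\cF$. We conclude that
\[
\pH^0\Psi(M)\simeq\iota_*B_2[1],\qquad\pH^{-1}\Psi(M)\simeq\iota_*B_3[1].
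\]
We have $B_0=\Omega_{\PP^2}(1)$, and Riemann--Roch shows that $B_1$, $B_2$ and $B_3$ have ranks $13$, $89$ and $610$. By Theorem~\ref{theorem-one-object}, the single bundle $B_2$ determines $M$ among the indecomposable CM modules.

\subsection{A singularity with no noncommutative crepant resolution}
Let $R$ be the complete local ring of the hypersurface \eqref{eqn-dao}. The blowup of the closed point is a crepant resolution. Its exceptional divisor is the cone $x_1^3+x_2^3+x_3^3=0$ in $\PP^3$ over an elliptic curve. The CM modules over $R$ are the cokernels of the matrix factorisations of \eqref{eqn-dao}. By \cite{Dao10} there is no noncommutative crepant resolution through which to study them, but Theorem~\ref{theorem-threefolds} applies. It identifies their stable category with the category of acyclic complexes $N$ which are supported on the elliptic cone, have perverse cohomology in degrees $-1$ and $0$, and satisfy $\Hom^1(\cN,N)=0$.

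\end{document}
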